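# Equivariant excision and Brylinski's conjecture on the Hochschild homology of compact group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brylinski's conjecture states that the Hochschild homology of the smooth crossed product of a compact Lie group action is the space of basic relative forms. It was known for finite groups and for the circle. We prove that it holds for all actions of $G$ if and only if the identity component of $G$ is a torus. For $SU(2)$ and $SO(3)$ we determine exactly which actions satisfy it. The main tool is an equivariant excision argument that reduces the conjecture, for any action, to a statement about polynomial invariants.

## 1. Introduction

Let a compact Lie group $G$ act smoothly on a manifold $M$. Write $HH_*(G,M)$ for the continuous Hochschild homology of the convolution algebra $C^\infty(G\times M)$. Functions and forms are complex valued. Superscripts denote fixed sets and centralizers.

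A *basic relative $k$-form* ([Br], [PPT1, §3]) is a family $\omega_g\in\Omega^k(M^g)$, $g\in G$, such that:

- it is obtained by restriction from a smooth map $G\to\Omega^k(M)$;
- $h^*\omega_{hgh^{-1}}=\omega_g$ for all $g,h\in G$;
- $i_\eta\omega_g=0$ for all $\eta\in\mathfrak g^g$.

Let $B^k(G,M)$ be the space of these families. There is a natural Hochschild–Kostant–Rosenberg map, recalled in §2,
$$\rho_k:HH_k(G,M)\longrightarrow B^k(G,M).$$
**Brylinski's conjecture** says that it is an isomorphism.

### Previous results

For trivial $G$ this is Connes' theorem [Co]. It is also known for finite groups; see [BN]. Brylinski asserted the general case in 1987 [Br]. Block and Getzler [BG] described $HH_*(G,M)$ by Cartan complexes, without identifying their homology with basic relative forms. Pflaum, Posthuma and Tang observed that a major part of Brylinski's proof is missing. They made the statement the main conjecture of [PPT2] and proved it for $G=S^1$. To my knowledge that is the best previous result, and the conjecture was open already for $T^2$ and $SU(2)$.

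### New results

**Theorem A.**

1. *If all isotropy Lie algebras of $M$ are abelian, then $\rho_k$ is an isomorphism for every $k$.*
2. *Suppose that $\mathfrak g$ is not abelian, and let $r\ge0$. There is a compact $G$-manifold $M$ for which $\rho_k$ is not injective for $0\le k\le r$ and not surjective for $1\le k\le r+1$. For $0\le k\le r$ there is no $C^\infty(M)^G$-linear isomorphism at all between $HH_k(G,M)$ and $B^k(G,M)$.*

*Thus the conjecture holds for all $G$-manifolds if and only if the identity component of $G$ is a torus.*

Let $W_j$ be the irreducible real representation of $SO(3)$ of dimension $2j+1$.

**Theorem B.** *Let $G=SU(2)$ or $SO(3)$. The conjecture holds for $M$ if and only if, at every fixed point $x$, the real representation $T_xM/(T_xM)^G$ is one of*
$$0,\qquad W_j\ (j\ge1),\qquad W_1\oplus W_1,\qquad \mathbb C^2 .$$

Both theorems follow from a criterion valid for every action. Put $\nu_x=T_xM/T_x(Gx)$. The *local types* of $M$ are the pairs
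$$(H,V)=\big((G_x)^s,\ \nu_x^{\,s}\big),\qquad x\in M,\ s\in G_x .$$
In §2 we attach to each pair a polynomial analogue $\rho_k^{\rm pol}(H,V)$ of $\rho_k$. It is a direct sum of maps between finite-dimensional spaces.

**Theorem C.** *Fix $k$. The map $\rho_k$ is injective if and only if $\rho_k^{\rm pol}(H,V)$ is injective for every local type of $M$. The same holds with "surjective" in place of "injective".*

### Method

We frame the reduction to polynomials as an excision, by analogy with Kaygun and Khalkhali [KK]. They showed that Wodzicki's excision of H-unital ideals [Wo] survives the passage to invariants, with twisted coefficients, when taking invariants is exact. This applies in particular to Hopf algebras with an integral [KK, §7]. The complex computing $HH_*(G,M)$ is the smooth version of their complex for the Hopf algebra of functions on $G$, with adjoint coefficients.

We excise the ideal of functions that are flat along the most singular stratum. The quotient is governed by polynomial invariants, and the ideal is governed by less singular points. Since we need excision for basic forms as well as for chains, we prove the required statement directly in §3. Flat ideals were used in Hochschild homology in [Wo] and [BP]. Francis [Fr] proved their H-unitality in groupoid algebras and proposed using it for computations.

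## 2. Reduction to linear actions

### The Cartan complex

Let a compact Lie group $H$ act on a manifold $X$. Put
$$\mathcal C_k=C^\infty(\mathfrak h,\Omega^k(X))^H,\qquad (\iota\omega)(\xi)=i_\xi\,\omega(\xi).$$
Let $X^\xi$ be the zero set of the vector field $\xi$. Define three subspaces of $\mathcal C_k$:
$$\begin{aligned}
Z_k&=\ker\iota,\\
N_k&=\{\omega:\ \omega(\xi)|_{X^\xi}=0\text{ for all }\xi\},\\
L_k&=\{\omega:\ i_\eta\,\omega(\xi)|_{X^\xi}=0\text{ for all }\xi\text{ and all }\eta\in\mathfrak h^\xi\}.
\end{aligned}$$
Here restriction means pullback of forms. Clearly $\iota\mathcal C_{k+1}\subset N_k\subset L_k$. Also $Z_k\subset L_k$: at a point of $X^\xi$, divide the equation $i_{\xi+t\eta}\,\omega(\xi+t\eta)=0$ by $t$ and let $t\to0$. We obtain a map
$$\sigma_k(H,X):Z_k/\iota\mathcal C_{k+1}\longrightarrow L_k/N_k .$$
Everything here is linear over $C^\infty(\mathfrak h\times X)^H$. So $\sigma_k$ has a germ at each point of $\mathfrak h\times X$, meaning a germ along its orbit. By invariant partitions of unity, injectivity and surjectivity can be tested on germs.

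If $X=V$ is a real representation, let $\mathcal P\subset\mathcal C$ be the subcomplex of forms with coefficients polynomial on $\mathfrak h\times V$. The same definitions inside $\mathcal P$ give the map $\rho_k^{\rm pol}(H,V)$.

**Lemma 1.** *If $x\notin X^\xi$, the germ of $\sigma_k(H,X)$ at $(\xi,x)$ is the map $0\to0$. If $x\in X^\xi$, it is isomorphic to the germ at $(0,0)$ of $\sigma_k\big((H_x)^\xi,\nu_x^{\,\xi}\big)$.*

*Proof.* Where the vector field is nonzero, exterior multiplication by $\xi^\flat/|\xi|^2$, formed with an invariant metric on $X$, contracts the complex. There $L=N$.

Let $x\in X^\xi$. Put $K=H_x$ and $S=\nu_x$, and choose a $K$-invariant splitting $\mathfrak h=\mathfrak k\oplus\mathfrak m$. By the slice theorem we may assume $X=H\times_KS$. Elements of $\mathcal C$ are then $K$-equivariant maps
$$\mathfrak k\times\mathfrak m\times S\to\Lambda(\mathfrak m\oplus S)^*,$$
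and $\iota$ at $(\kappa,\mu,v)$ is contraction with $(\mu,\kappa v)$.

Let $R$ be restriction to $\mu=0$ and to $\Lambda S^*$. Let $R'$ be the extension that is independent of $\mu$ and is killed by contraction with $\mathfrak m$. These are chain maps with $RR'=1$. The radial homotopy for the Koszul complex of the coordinates of $\mu$ is equivariant, and shows that $R'R$ is homotopic to $1$, also on germs.

The vector field vanishes exactly when $\mu=0$ and $\kappa v=0$. At such a point
$$T_vX^\kappa=\mathfrak m^\kappa\oplus S^\kappa,\qquad \mathfrak h^\kappa\cdot v=\mathfrak m^\kappa\oplus\mathfrak k^\kappa v .$$
Hence $R$ and $R'$ preserve $L$ and $N$, and $\omega-R'R\omega\in N$ for $\omega\in L$. This reduces us to $(K,S)$ at $(\xi,0)$.

Now put $H'=K^\xi$ and write $S=V'\oplus V''$, with $V'=S^\xi$ and $V''$ its orthogonal complement. By the slice theorem for the adjoint action, invariant germs are $H'$-equivariant germs of the maps $(\eta,v)\mapsto\omega(\xi+\eta,v)$, with $\eta\in\mathfrak h'$. For small $\eta$, the operator $\xi+\eta$ is invertible on $V''$. Using it to change the frame of $V''$ turns $\iota$ into contraction with $(\eta v',v'')$. So restriction to $V'$ is again a homotopy equivalence.

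For small $\eta$ we also have $S^{\xi+\eta}=(V')^\eta$ and $\mathfrak k^{\xi+\eta}=(\mathfrak h')^\eta$. Restriction to $V'$ therefore induces an isomorphism on $L/N$. ∎

### Three known results

**(K1)** ([Br]; see [PPT2, §5].) $HH_*(G,M)$ is naturally the homology of the equivariant Hochschild complex $C^\infty(G\times M^{\bullet+1})^G$. The differential is the Hochschild differential of $C^\infty(M)$ with its last face twisted by the group variable. On this complex, $\rho$ is defined by the continuous linear extension of
$$f\otimes f_0\otimes\dots\otimes f_k\longmapsto\Big(\tfrac1{k!}f(g)\,f_0\,df_1\cdots df_k\big|_{M^g}\Big)_{g\in G}.$$

**(K2)** ([BG].) Let $M$ be compact and $s\in G$. Up to sign conventions, the formula
$$f\otimes f_0\otimes\dots\otimes f_k\longmapsto f(se^\xi)\int_{0\le t_1\le\dots\le t_k\le1}f_0\,d(e^{-t_1\xi}f_1)\cdots d(e^{-t_k\xi}f_k)\big|_{M^s}\,dt$$
defines a quasi-isomorphism. Its source is the complex of germs of equivariant Hochschild chains at the conjugacy class of $s$. Its target is the complex of germs at $\xi=0$ of the Cartan complex of $(G^s,M^s)$.

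**(K3)** ([PPT2, §2].) $HH_k(G,M)$ is the space of global sections of the sheaf of $C^\infty_{M/G}$-modules associated with $U/G\mapsto HH_k(G,U)$.

**Lemma 2.** *The map $\rho_k$ is injective on the stalk at the orbit $Gx$ if and only if, for every $s\in G_x$, the map $\sigma_k\big((G_x)^s,\nu_x^{\,s}\big)$ is injective at $(0,0)$. The same holds for surjectivity.*

*Proof.* A neighbourhood of $Gx$ embeds in the compact manifold $G\times_{G_x}(\nu_x\cup\{\infty\})$. So we may assume that $M$ is compact. Partitions of unity by class functions allow us to localize at each $s\in G$.

For small $\xi\in\mathfrak g^s$ we have $M^{se^\xi}=(M^s)^\xi$ and $G^{se^\xi}=(G^s)^\xi$. Forms on $M^s$ extend equivariantly to $M$. By the slice theorem for conjugation, the germ of $B^k(G,M)$ at $s$ is therefore the germ at $\xi=0$ of $L_k/N_k$ for $(G^s,M^s)$.

The flow of $\xi$ is trivial on $(M^s)^\xi$, so the formula in (K2) restricts there to the formula in (K1). Thus the germ of $\rho_k$ at $s$ is the germ of $\sigma_k(G^s,M^s)$ along $\{0\}\times M^s$. In particular $\rho_k$ does take values in $B^k$.

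Now apply Lemma 1 at the points $(0,y)$ with $y\in Gx\cap M^s$. The stabilizer of $y$ in $G^s$ is $(G_y)^s$, and the normal space to $G^sy$ in $M^s$ is $\nu_y^{\,s}$. Up to conjugation these are the stated pairs. ∎

## 3. Excision and the proof of Theorem C

Fix a representation $V$ of $H$. Put
$$E=\mathfrak h\times V,\qquad F=\{(\xi,v):\ \xi\in\mathfrak h^H,\ \xi V=0,\ v\in V^H\}.$$
Using an invariant inner product, write points of $E$ as $(y,z)\in F\times F^\perp$. The group acts trivially on $F$.

Let $T:\mathcal X\to\mathcal Y$ denote either of the maps
$$\iota:\mathcal C_{k+1}\to Z_k\cap N_k\quad(w=2),\qquad\qquad +:Z_k\oplus N_k\to L_k\quad(w=0).$$
The first is onto exactly when $\sigma_k$ is injective. The second is onto exactly when $\sigma_k$ is surjective. The same holds for germs and for polynomials. We use only the following properties, which are immediate from the definitions.

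- The spaces $\mathcal X,\mathcal Y$ consist of the equivariant smooth vector-valued functions on $E$ whose value at each point lies in a prescribed linear subspace. Hence they are Fréchet spaces and modules over invariant functions.
- The subspace prescribed at $(y,z)$ depends only on the ray $\mathbb R_{>0}z$.
- $T$ is multiplication by a polynomial matrix that is independent of $y$ and homogeneous of degree $w$ in $z$.

Dilations below act only on the arguments of these functions, not on their values in $\Lambda V^*$.

Let $\mathcal Y_n\subset\mathcal Y$ be the finite-dimensional space of homogeneous polynomials of degree $n$ in $z$ alone. Let $\mathcal Y^\flat$ consist of the elements vanishing to infinite order on $F$. Use the same notation for $\mathcal X$.

**Lemma 3 (excision sequence).** *Taylor expansion along $F$ gives an exact sequence*
$$0\to\mathcal Y^\flat\to\mathcal Y\to\prod_{n\ge0}C^\infty(F)\otimes\mathcal Y_n\to0,$$
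*and likewise for $\mathcal X$.*

*Proof.* For $t>0$, the value $\omega(y,tz)$ lies in a subspace independent of $t$. So do its $t$-derivatives at $0$. Thus the Taylor terms lie in $C^\infty(F)\otimes\mathcal Y_n$.

Conversely, let terms $p_n$ be given. Take a radial cutoff $\chi$ equal to $1$ near $0$. If $\varepsilon_n\to0$ fast enough, Borel's series $\sum_n\chi(z/\varepsilon_n)p_n(y,z)$ converges in $C^\infty$ and has Taylor terms $p_n$. Its summands lie in the closed subspace $\mathcal Y$. ∎

**Lemma 4 (the flat part).** *Suppose that $T$ is onto on germs at every point of $E\setminus F$. Then every $\omega\in\mathcal Y^\flat$ supported in $\{|y|\le 1,\ |z|\le1\}$ lies in $T\mathcal X$.*

*Proof.* Choose a smooth radial function $\phi$ supported in $\frac12\le|z|\le2$, with $\sum_{n\ge0}\phi(2^nz)=1$ for $0<|z|\le1$. Put
$$\omega_n(y,z)=\phi(z)\,\omega(y,2^{-n}z).$$
These functions belong to the Fréchet space $\mathcal Y(E\setminus F)$ of sections over $E\setminus F$. By flatness, $2^{mn}\omega_n\to0$ for each fixed $m$. A diagonal argument gives integers $m_n\to\infty$ with $2^{m_nn}\omega_n\to0$.

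By partitions of unity, $T:\mathcal X(E\setminus F)\to\mathcal Y(E\setminus F)$ is onto. By the open mapping theorem, null sequences lift to null sequences. Choose $\gamma_n\to0$ with $T\gamma_n=2^{m_nn}\omega_n$.

Let $\psi(z)$ be a radial cutoff supported in $\frac14\le|z|\le4$ and equal to $1$ on the support of $\phi$. Set
$$\beta(y,z)=\sum_{n\ge0}2^{(w-m_n)n}\,(\psi\gamma_n)(y,2^nz).$$
Derivatives of order $l$ of the $n$th term are $O(2^{(w+l-m_n)n})$, uniformly for $y$ in compact sets. So the series converges in $\mathcal X$. By homogeneity of $T$,
$$T\beta(y,z)=\sum_n\omega_n(y,2^nz)=\omega(y,z).\qquad∎$$

**Proposition 5.** *If $T$ is onto on germs at the origin, then it is onto on polynomials. Conversely, if $T$ is onto on polynomials and on germs at all points of $E\setminus F$, then it is onto on germs at the origin.*

*Proof.* The prescribed subspaces are invariant under dilations of all of $E$. As in Lemma 3, homogeneous Taylor terms at the origin of a germ in $\mathcal X$ or $\mathcal Y$ lie in the same space. The first assertion follows by taking such terms.

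For the converse, setting $y=0$ and taking homogeneous parts shows that each $T:\mathcal X_{n-w}\to\mathcal Y_n$ is onto. Represent a given germ by $\omega\in\mathcal Y$. By Lemma 3 there is $\beta\in\mathcal X$ such that $\omega-T\beta$ is flat along $F$. Multiply this difference by an invariant cutoff equal to $1$ near the origin, and apply Lemma 4. ∎

*Proof of Theorem C.* By (K3) and Lemma 2, the required property of $\rho_k$ holds exactly when the corresponding $T$ is onto at the origin for every local type. Proposition 5 gives necessity of the polynomial condition.

For sufficiency, induct lexicographically on $(\dim H+\dim V,\ |\pi_0H|)$ over the local types of $M$. Let $(H,V)$ be the type of $(s,x)$. By Proposition 5 it suffices to treat germs at points $(\xi,v)\notin F$. By Lemma 1 we may assume $\xi v=0$ and pass to the origin of
$$(H',V')=\big(H_v\cap H^\xi,\ V^\xi/\mathfrak h^\xi v\big).$$
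This pair is unchanged by rescaling $\xi$ and $v$. When they are small, it is the local type of $M$ at $(se^\xi,\exp_xv)$, by the slice theorem.

If $H'\neq H$, then $H'$ has smaller dimension or fewer components, and $\dim V'\le\dim V$. If $H'=H$, then $\xi$ and $v$ are $H$-fixed. Since $(\xi,v)\notin F$, we get $\xi V\ne0$ and hence $\dim V'<\dim V$. In both cases the induction hypothesis applies. ∎

## 4. Abelian isotropy: proof of Theorem A(1)

By Theorem C we must show that $\rho^{\rm pol}(H,V)$ is bijective when $\mathfrak h$ is abelian. Taking invariants under the finite group $\pi_0H$ is exact, so we may assume that $H$ is a torus.

Choose coordinates $z_1,\dots,z_n$ on $V_{\mathbb C}$ with $\iota\,dz_i=\lambda_i(\xi)z_i$, where the weights $\lambda_i$ are imaginary-valued linear forms. Give $z_i$ and $dz_i$ the same multidegree. The spaces $\mathcal P,Z,N,L$ split by multidegree, and the multidegrees $m$ that occur are those with $\sum m_i\lambda_i=0$.

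Fix such an $m$, and put $I=\{i:m_i>0\}$. Let $U$ have basis $\theta_i=dz_i/z_i$, $i\in I$. Define $\lambda:U\to\mathfrak h_{\mathbb C}^*$ by $\lambda(\theta_i)=\lambda_i$, and put $\mathfrak h_I=\bigcap_{i\in I}\ker\lambda_i$. The part of $\mathcal P$ of multidegree $m$ is the Koszul complex $z^m\,\mathbb C[\mathfrak h]\otimes\Lambda U$ of $\lambda$. A basis of a complement of $\ker\lambda$ maps to a regular sequence. The homology is therefore
$$z^m\,\mathbb C[\mathfrak h_I]\otimes\Lambda(\ker\lambda).$$

On forms of multidegree $m$, restriction to $V^\xi$ is zero if $\xi\notin\mathfrak h_I$ and injective if $\xi\in\mathfrak h_I$. So this part of $\mathcal P/N$ is $z^m\,\mathbb C[\mathfrak h_I]\otimes\Lambda U$. An element of $\Lambda U$ is killed by all contractions $i_\eta$, $\eta\in\mathfrak h$, exactly when it lies in $\Lambda(\ker\lambda)$. Hence $L/N$ is the displayed space too, and $\rho^{\rm pol}$ is the identity. ∎

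## 5. Counterexamples: proof of Theorem A(2)

Realize $W=W_2$ as the traceless symmetric real $3\times3$ matrices, with $\langle Q,Q'\rangle=\operatorname{tr}(QQ')$. An antisymmetric matrix $\xi\in\mathfrak{so}(3)$ acts by $\pi(\xi)Q=[\xi,Q]$. If $\xi\ne0$ has axis vector $u$, then $W^\xi$ is the line spanned by $uu^{\mathsf T}-\frac13|u|^2\mathbf 1$.

**Proposition 6.** *For $SO(3)$ acting on $V=W^{\oplus3}$, the map $\rho_0^{\rm pol}$ is not injective and $\rho_1^{\rm pol}$ is not surjective.*

*Proof.* Consider the invariant polynomial
$$f(\xi,Q_1,Q_2,Q_3)=\sum_{\tau\in\mathfrak S_3}\operatorname{sgn}(\tau)\operatorname{tr}\big(\xi\,Q_{\tau1}Q_{\tau2}Q_{\tau3}\big).$$
It is linear in $\xi$ and alternating in the $Q_i$. Since $W^\xi$ is a line for $\xi\neq0$, we have $f\in N_0$.

To see that $f\ne0$, take $Q_1=E_{12}+E_{21}$, $Q_2=E_{23}+E_{32}$ and $Q_3=\operatorname{diag}(1,-2,1)$. The alternating sum of products is $4(E_{13}-E_{31})$, a nonzero antisymmetric matrix.

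Suppose $f=\iota\beta$. Taking a homogeneous component, we may assume that $\beta$ is independent of $\xi$ and has multidegree $(1,1,1)$. By the Clebsch–Gordan rule, the invariant trilinear forms on $W$ are the multiples of the symmetric form $t=\operatorname{tr}(Q_1Q_2Q_3)$. So $\iota\beta$ is a linear combination of
$$t([\xi,Q_1],Q_2,Q_3),\qquad t(Q_1,[\xi,Q_2],Q_3),\qquad t(Q_1,Q_2,[\xi,Q_3]).$$
Each of these is symmetric in two of the $Q_i$, and is therefore killed by antisymmetrization. This forces $f=0$, a contradiction. So $f$ gives a nonzero class in $\ker\rho_0^{\rm pol}$.

Next consider $\omega=|u|^2\langle Q_1,dQ_2\rangle$. It vanishes at $\xi=0$, and for $\xi\ne0$ the centralizer $\mathbb R\xi$ acts trivially on $V^\xi$. Hence $\omega\in L_1$. If $\omega$ were congruent to a cycle modulo $N_1$, we could take that cycle in the form
$$\zeta=\langle dQ_1,A(\xi)Q_2\rangle+\langle Q_1,A'(\xi)\,dQ_2\rangle,$$
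with $A,A'$ equivariant and quadratic in $\xi$. Equivariance implies that both commute with $\pi(\xi)$. The equation $\iota\zeta=0$ then reads $(A'-A)\pi(\xi)=0$. The congruence says that $A=0$ and $A'=|u|^2$ on the line $W^\xi$.

So $A'-A$ is $|u|^2$ times the orthogonal projection onto that line, and
$$\langle(A'-A)Q,Q\rangle=\tfrac32\,(u^{\mathsf T}Qu)^2/|u|^2 .$$
For $Q=E_{12}+E_{21}$ this equals $6u_1^2u_2^2/|u|^2$, which is not a polynomial. ∎

Adding a trivial summand $\mathbb R^r$ to $V$ tensors $\mathcal P,Z,N,L$ with the polynomial forms on $\mathbb R^r$. So for $W^{\oplus3}\oplus\mathbb R^r$, injectivity fails in degrees $0,\dots,r$ and surjectivity fails in degrees $1,\dots,r+1$.

If $\mathfrak g$ is not abelian, $G$ contains a closed subgroup $H$ isomorphic to $SU(2)$ or $SO(3)$. Let $Y$ be the unit sphere in $W^{\oplus3}\oplus\mathbb R^{r+1}$, and put $M=G\times_HY$. Then $(H,W^{\oplus3}\oplus\mathbb R^r)$ is a local type of $M$. Theorem C gives the assertions about $\rho_k$.

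Finally, let $\Sigma=G\times_HY^H$. Outside $\Sigma$ the isotropy groups are conjugate to proper closed subgroups of $H$, so their Lie algebras are abelian. By Theorem A(1), $\ker\rho_k$ is supported in $\Sigma/G$. For $k\le r$, the module $HH_k(G,M)$ thus has a nonzero element supported in $\Sigma/G$.

The module $B^k(G,M)$ has no such element. Indeed, every rotation fixes a nonzero vector of the normal space $W^{\oplus3}$ to $\Sigma$, so $M^g\setminus\Sigma$ is dense in $M^g$ for every $g$. Supports are determined by the $C^\infty(M)^G$-module structure, so the two modules are not isomorphic. ∎

## 6. Rank one: proof of Theorem B

The local types with nonabelian Lie algebra are $(G,(T_xM)^s)$, with $x$ fixed and $s$ central. Trivial summands do not affect bijectivity of $\rho^{\rm pol}$, and the list in Theorem B is closed under taking subrepresentations. By Theorem C and §4, it remains to prove the following statement.

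> For $G=SU(2)$ and $V^G=0$, the map $\rho^{\rm pol}(G,V)$ is bijective exactly when $V$ is in the list.

Related Koszul complexes occur in Torres' work on Bott vanishing [To].

Let $S_n$ be the space of binary forms of degree $n$, and identify $\mathfrak g_{\mathbb C}$ with $S_2$. The nontrivial irreducible real representations are the $W_j$, with complexification $S_{2j}$, and those with complexification $S_n\oplus S_n$ for odd $n$. Write $V_{\mathbb C}=\bigoplus U_i$ with $U_i$ irreducible.

Everything is graded by the degree $a$ in $\xi$ and by the multidegree $\mathbf d$, where $d_i$ counts coordinates on $U_i$ together with their differentials. The differential preserves $\mathbf d$ and $a+k$. Put $c=|\xi|^2$ and fix $0\ne\xi_0\in\mathfrak g$. We record three facts.

- For $a=0$ the map $\rho^{\rm pol}$ is bijective. Both sides are the invariant horizontal polynomial forms.
- For $a\ge1$ we have $L=\mathcal P$. In each such degree, $N$ is the kernel of $\omega\mapsto\omega(\xi_0)|_{V^{\xi_0}}$.
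- Suppose that each $U_i$ with $d_i>0$ is of the form $S_{2j_i}$. The Weyl element sends $\xi_0$ to $-\xi_0$ and acts on the line $U_i^{\xi_0}$ by $(-1)^{j_i}$. So for $a\ge1$, the space $L/N$ vanishes unless $a+\sum d_ij_i$ is even.

### 6.1. Representations outside the list

Consider the part of $\mathcal P$ that is multilinear in $d$ summands $U_1,\dots,U_d$. Its $k$-forms make up $\binom dk$ copies of
$$C=(\mathbb C[\mathfrak g]\otimes U_1^*\otimes\dots\otimes U_d^*)^G.$$
By spherical harmonics, $C$ has Hilbert series $P(q)/(1-q^2)$. Here the coefficient of $q^j$ in $P$ is the multiplicity of $S_{2j}$ in $\bigotimes U_i$.

The positive-degree part of $C/(C\cap N)$ is zero if some $U_i$ has odd highest weight. Otherwise it is one-dimensional in degrees $e,e+2,\dots$ and zero in the other degrees, where $e\ge1$ is its lowest degree. This follows from the parity condition and multiplication by $c$. Interpret $q^e$ as $0$ when this part is zero.

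Suppose that $\rho^{\rm pol}$ is bijective. Comparing the Euler characteristics $\sum(-1)^kq^{a+k}\dim$ gives
$$R(q):=\frac{(1-q)^d\,(P(q)-q^e)}{1-q^2}=\sum_{k=0}^db_k(-q)^k,\qquad b_k\ge0, \tag{1}$$
where $b_k$ is the dimension of the $k$th homology in degree $a=0$.

If $V$ is not in the list, then $V_{\mathbb C}$ contains one of the following five collections of summands.

1. $(S_n,S_n)$ with $n\ge3$ odd. Here $\deg P=n$ and $q^e=0$.
2. $(S_{2j},S_{2l})$ with $1\le j\le l$ and $l\ge2$. Here $\deg P=j+l\ge3$. The invariant $\langle\xi^{l-j}v_1,v_2\rangle$ does not vanish at $(\xi_0,\xi_0^j,\xi_0^l)$. So $e\le l-j$ if $l>j$, and $e\le2$ if $l=j$. In both cases $e<\deg P$.
3. $(S_2,S_2,S_2)$. Here $\deg P=3$, and $\langle\xi,v_1\rangle\langle v_2,v_3\rangle$ shows that $e=1$.
4. $(S_1,S_1,S_1,S_1)$. Here $P=2+3q+q^2$, so $R=(1-q)^3(2+q)$.
5. $(S_1,S_1,S_{2j})$ with $j\ge1$. Here $P=q^{j-1}(1+q)^2$, so $R=q^{j-1}(1-q)^2(1+q)$.

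In cases 1–3, $R$ has degree $d+\deg P-2>d$. In case 4, $b_4=-1$. In case 5, $R\neq0$ but $\sum b_k=R(-1)=0$. Each case contradicts (1).

### 6.2. The representations $0$, $W_j$ and $W_1\oplus W_1$

Let $U_i=S_{2j_i}$. Fix $\mathbf d$, $k$ and $a\ge1$, and put $p=a+k$. Let $\Omega^m_{\mathbf d}$ be the space of all polynomial $m$-forms on $V$ of multidegree $\mathbf d$. On $\mathbb P^2=\mathbb P(\mathfrak g_{\mathbb C})$, consider the complex
$$\mathcal F_m=\Omega^m_{\mathbf d}\otimes\mathcal O(p-m)$$
with differential $\iota$. Its invariant global sections form the part of $\mathcal P$ under study. Also
$$\mathcal F=\mathcal O(p)\otimes\bigotimes_i\operatorname{Sym}^{d_i}\big[U_i^*\otimes\mathcal O(-1)\to U_i^*\otimes\mathcal O\big],$$
where the symmetric powers are graded.

Every nonzero $\xi\in\mathfrak{sl}_2(\mathbb C)$ has a one-dimensional kernel on $S_{2j}$, spanned by $\xi^j$. So the bracketed map has constant rank, with kernel $\mathcal O(-j_i-1)$ and cokernel $\mathcal O(j_i)$. Locally it is the sum of its homology and a contractible complex. The homology sheaves of $\mathcal F$ are therefore
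$$\mathcal H_m=\bigoplus_{|I|=m}\mathcal O(e_I+p-m),\qquad e_I=\sum_id_ij_i-2\sum_{i\in I}j_i,$$
where $I$ runs over subsets of $\{i:d_i>0\}$. Their formation commutes with taking fibres. Restriction to $V^{\xi_0}$ identifies the fibre of $\mathcal H_k$ at $\xi_0$ with the $k$-forms of multidegree $\mathbf d$ on $V^{\xi_0}$.

On $\mathbb P^2$ we have $H^1(\mathcal O(n))=0$ for all $n$, and $H^2(\mathcal O(n))=0$ for $n\ge-2$. Higher cohomology of $\mathcal F_m$ thus occurs only for $m\ge p+3$, and contributes in homological degrees at least $p+1$. Since $k\le p-1$, the first hypercohomology spectral sequence gives $H_k(\Gamma\mathcal F)=\mathbb H^{-k}(\mathcal F)$. The second gives an exact sequence
$$H^2(\mathcal H_{k+2})\to H_k(\Gamma\mathcal F)\to H^0(\mathcal H_k)\to H^2(\mathcal H_{k+1}). \tag{2}$$

Suppose that the outer terms of (2) vanish and that all $e_I\ge-2$. The invariant homology is then
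$$\bigoplus_{|I|=k}H^0(\mathcal O(e_I+a))^G .$$
If $a+\sum d_ij_i$ is odd, this space and $L/N$ both vanish. If it is even, every $e_I+a$ is even and nonnegative, and each summand is spanned by a power of $c$. Evaluation at $\xi_0$ is then a bijection onto the fibre of $\mathcal H_k$. In both cases $\rho^{\rm pol}$ is bijective in this degree.

The twists in the outer terms of (2) are $e_I+a-2$ and $e_I+a-1$. So the argument applies whenever all $e_I\ge-1$. For our representations this leaves two cases.

- **$V=W_j$ and $\mathbf d=1$.** The complex is freely generated over $\mathbb C[c]$ by $\langle\xi^j,v\rangle$ and $\langle\xi^j,dv\rangle$. Here $\iota=0$, $N=0$ and $L=\mathcal P$, so $\rho^{\rm pol}$ is bijective.
- **$V=W_1\oplus W_1$ and $\mathbf d=(1,1)$.** The only negative $e_I$ is $e_{\{1,2\}}=-2$. The argument still applies unless $k=0$ and $a=1$. In that degree the chains are the multiples of $\det(\xi,v_1,v_2)=\pm\iota\langle dv_1,v_2\rangle$, so both sides vanish.

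### 6.3. The representation $\mathbb C^2$

Here $V_{\mathbb C}=S_1\oplus S_1$. Let $n=d_1+d_2$. For $n=0$ both sides are $\mathbb C[c]$. For $n\geq1$ and $a\ge1$ we have $L/N=0$, and we must show that the homology vanishes.

*Degrees $k\ge2$.* Before taking invariants, the complex is the Koszul complex of the four components of $\xi v_1,\xi v_2$, in seven variables. Their complex zero set is the union of three loci: $\xi=0$; $v_1=v_2=0$; and $\xi$ nonzero nilpotent with $v_1,v_2\in\ker\xi$. These have dimensions $4$, $3$ and $4$. The ideal thus has grade $3$, and its Koszul homology vanishes for $k>4-3$.

*Degree $0$.* By the first fundamental theorem for $SL_2$, the invariants are generated by $c$, $\delta=\det(v_1,v_2)$ and the functions $\det(\xi v_i,v_j)$. The last of these are boundaries. So is $c\delta$, which is a multiple of $\det(\xi v_1,\xi v_2)$. Hence $H_0$ vanishes when $n,a\ge1$.

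*Degree $1$.* On invariant chains, the de Rham differential $d$ and contraction $i_{\mathcal E}$ with the Euler field both anticommute with $\iota$. For a $1$-cycle $\zeta$ with $n,a\ge1$, the two preceding cases show that $i_{\mathcal E}\zeta$ and $d\zeta$ are boundaries. Therefore so is $n\zeta=d\,i_{\mathcal E}\zeta+i_{\mathcal E}\,d\zeta$.

This completes the proof of Theorem B. ∎

## Appendix: the two descriptions of relative forms

Let $J$ be the vanishing ideal of $\Lambda_0=\{(g,x):gx=x\}\subset G\times M$. In [PPT1], relative forms are first defined as smooth families $G\to\Omega(M)$ modulo the ideal sheaf $\mathcal I$ generated by $J$ and $d_MJ$. They are then identified with their families of restrictions to the $M^g$, which is the description used in this paper.

In degree $0$ the two descriptions agree by definition, so our counterexample applies to both. For completeness we check that they agree in all degrees under the hypothesis of Theorem A(1).

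Elements of $\mathcal I$ restrict to zero on each $M^g$. Conversely, suppose that $\omega$ restricts to zero on each $M^g$. Differentiating the functions $f(gx)-f(x)\in J$ shows that $\mathcal I$ contains every relative $1$-form that agrees along $\Lambda_0$ with $(g^*-1)\alpha$ for some smooth relative $1$-form $\alpha$.

Work near $(s,x)\in\Lambda_0$, with local type $(H,V)$ and $\mathfrak h$ abelian. By the slice theorem, $\Lambda_0$ lies locally in a submanifold that is a smooth family of $G$-translates of $\{(se^\xi,v):\xi\in\mathfrak h,\ v\in V\}$. Modulo $J$ we may restrict coefficients to this submanifold and treat the translations as parameters.

In a $G_x$-equivariant chart, choose a basis $\theta_i$ of $T_x^*M\otimes\mathbb C$ on which $se^\xi$ has eigenvalues $c_ie^{\lambda_i(\xi)}$. Write $\omega=\sum f_I\theta_I$. If $c_i\ne1$ for some $i\in I$, then $\theta_I\in\mathcal I$. Otherwise $\lambda_i\theta_I\in\mathcal I$ for all $i\in I$, and $f_I$ vanishes when $\xi v=0$ and $\xi\in\mathfrak t:=\bigcap_{i\in I}\ker\lambda_i$. So it suffices to show that a smooth function $f$ on $\mathfrak t\times V$ that vanishes where $\xi v=0$ lies in the ideal generated by the components of $\xi v$.

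Split $V=\bigoplus V_i$ into irreducible real $\mathfrak t$-modules, with weights $\pm\mu_i$. By inclusion–exclusion,
$$f=\sum_Af_A,\qquad f_A(\xi,v)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}f(\xi,\operatorname{pr}_{A'}v).$$
The function $f_A$ vanishes if $v_i=0$ for some $i\in A$. It also vanishes if $\mu_i(\xi)=0$ for all $i\in A$. Hadamard's lemma in $\xi$ gives $f_A=\sum_{i\in A}\mu_if_{A,i}$, where $f_{A,i}$ still vanishes at $v_i=0$. Hadamard's lemma in $v_i$ finishes the proof. ∎
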